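\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{\textbf{Regularity of the free boundaries of the\\ anisotropic slow diffusion equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the free boundaries of the equation $u_t=\sum_i(u^{m_i})_{x_ix_i}$ with all $m_i>1$. We prove that a solution close to a planar travelling wave has a $C^\infty$ free boundary, with estimates independent of the direction of the wave. We then show that the free boundary of the self-similar fundamental solution is $C^1$ everywhere, and $C^\infty$ outside an explicit subset of codimension at least two. There are no exceptional points when the exponents take at most two values, as always happens in the plane, or are close to such a configuration. In these cases every solution with bounded, compactly supported data has a $C^\infty$ free boundary after a finite time, which converges in $C^\infty$ to the self-similar one after rescaling. In the remaining cases the same holds away from the exceptional directions.
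\end{abstract}

\section{Introduction}

This paper deals with nonnegative solutions of the \emph{anisotropic porous medium equation}
\begin{equation}\label{APM}
u_t=\sum_{i=1}^N(u^{m_i})_{x_ix_i},\qquad x\in\R^N,\quad N\ge2,
\end{equation}
a model for filtration through a medium whose conductivity law depends on the direction. When all $m_i>1$, disturbances travel with finite speed and the set $\{u>0\}$ is bounded by a free boundary. We ask how regular this boundary is.

For the isotropic equation $u_t=\Delta u^m$ the answer took several decades. Caffarelli and Friedman \cite{CF80} proved H\"older continuity. Lipschitz and $C^{1,\alpha}$ regularity for large times were obtained in \cite{CVW87,CW90}, and smoothness under nondegeneracy assumptions in \cite{DH98,K99}. Kienzler, Koch and V\'azquez \cite{KKV18} showed that flatness implies smoothness, and deduced that compactly supported solutions have smooth free boundaries after a finite time. Such a delay is needed because holes in the support may close \cite{AG93}. Recently Liu, Wang and Zhou \cite{LWZ26} replaced flatness by monotonicity in a cone of directions. This theory is built on the pressure $u^{m-1}$, which vanishes linearly at a regular moving front.

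Much less is known for \eqref{APM}. Existence and continuity of solutions are studied in \cite{JS06,H11}. Feo, V\'azquez and Volzone constructed the self-similar fundamental (SSF) solutions and proved that they attract all solutions of finite mass, in the fast, slow and mixed ranges \cite{FVV23,FVV24,FVV26}. In the slow range they showed that the free boundary of the SSF solution is a continuous radial graph, Lipschitz away from the coordinate hyperplanes. They also showed that it attracts, in the Hausdorff distance, the rescaled free boundaries of compactly supported solutions. They left the regularity of free boundaries open \cite[Section 8]{FVV24}. To our knowledge no differentiability result was available for unequal exponents, even for the SSF solution in the plane.

The difficulty can be seen in the planar travelling waves $W_p$, $p\in\R^N\setminus\{0\}$, which are given by
\begin{equation}\label{wave}
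\sum_{i=1}^N p_i^2\,P_i(W_p)=(t-p\cdot x)_+,\qquad P_i(s)=\frac{m_i}{m_i-1}\,s^{m_i-1}.
\end{equation}
The order of vanishing of $W_p$ is decided by the smallest $m_i$ with $p_i\ne0$. It therefore jumps as the normal turns, and no power of $u$ can serve as a pressure along a closed front. We work instead with the time $T(x,s)$ at which the level $s$ arrives at the point $x$. It turns out that the free boundary $t=T(x,0)$ stays smooth across these jumps.

\medskip
\noindent{\bf Outline of contents and results.} We use the two conditions of \cite{FVV24}, where $\overline m$ is the mean of the exponents:

\smallskip
\noindent(H1)\qquad $m_i>1$ for all $i$,

\smallskip
\noindent(H2)\qquad $m_i<\overline m+2/N$ for all $i$.

\smallskip
Section \ref{sec.prelim} collects local estimates. Section \ref{sec.L1} contains the main tool, which turns a small $L^1$ distance between solutions into a proportionally small displacement, up to the free boundary. In Section \ref{sec.flat} we prove that flatness implies smoothness (Theorem \ref{thm.flat}). This needs only (H1).

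The global results assume (H1) and (H2). They involve the set of directions
\begin{equation}\label{Sigma}
\Sigma=\{e\in\Sph:\ e_i=0\text{ whenever $m_i$ is one of the two smallest distinct exponents}\}.
\end{equation}
It is empty if the exponents take at most two values, and otherwise it is a sphere of dimension at most $N-3$. In Section \ref{sec.ssf} we prove that the free boundary of the SSF solution is $C^1$, that it is $C^\infty$ in all directions outside $\Sigma$, and we find the exact behaviour of the profile there (Theorem \ref{thm.ssf}). In Section \ref{sec.eventual} we deduce eventual smoothness and $C^\infty$ convergence of the free boundary for general solutions (Theorem \ref{thm.eventual}). We also remove $\Sigma$ for an open set of exponents, which includes all weakly anisotropic equations (Theorem \ref{thm.open}). We do not know whether $\Sigma$ can always be removed; see Section \ref{sec.comments}.

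\section{Preliminaries}\label{sec.prelim}

\subsection{Solutions, scaling and known results}

We always assume (H1), order the exponents as $m_1\le\dots\le m_N$, and write
\[
n_i=m_i-1,\qquad d_i(s)=m_is^{n_i}.
\]
Condition (H2) then reads $\sum_i(n_N-n_i)<2$. On a solution or an arrival time, a subscript $i$ means $\partial/\partial x_i$.

A \emph{solution} in an open set is a continuous function $u\ge0$ that satisfies \eqref{APM} in the sense of distributions and is smooth where it is positive. The solutions constructed in \cite{FVV24} are of this kind for $t>0$. Where $u$ lies between two positive constants, all its derivatives satisfy interior bounds \cite{LSU}. Hence locally uniform limits of solutions are solutions.

The equation is invariant under translations and under the scalings
\begin{equation}\label{scaling}
\cS_{s,\theta}u(x,t)=s^{-1}u(r_1x_1,\dots,r_Nx_N,\theta t),\qquad r_i=(\theta s^{n_i})^{1/2}.
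\end{equation}
We use the boxes $\cB(s,\theta)=\{x:|x_i|<r_i\ \forall i\}$ and the cylinders $\cC_R=B_R\times(-\infty,R)$. A solution in $\cC_R$ is \emph{$K$-admissible} if $u\le K$ and $u=0$ for $t\le-K$. Solutions that vanish in $B_R$ at early times are extended by zero to the past.

Put $\alpha=N/(N(\overline m-1)+2)$, $a_i=(1-\alpha n_i)/2$ and $t^ay=(t^{a_1}y_1,\dots,t^{a_N}y_N)$. Under (H2) all the $a_i$ are positive. We take the following from \cite[Sections 2, 4 and 6]{FVV24}.

\begin{theorem}[Feo, V\'azquez, Volzone]\label{thm.FVV}
Assume (H1) and (H2).

(a) For each $M>0$ there is a unique SSF solution $U_M(x,t)=t^{-\alpha}F_M(t^{-a}x)$ of mass $M$. The profile $F_M$ is continuous, compactly supported, smooth where positive, even in each $y_i$ and nonincreasing in each $|y_i|$. The scalings \eqref{scaling} map this family onto itself.

(b) If $u$ has bounded, compactly supported initial data $u_0\ge0$ of mass $M>0$, then $v(y,t)=t^\alpha u(t^ay,t)$ converges uniformly to $F_M$ as $t\to\infty$.
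\end{theorem}

By scaling, $U_M\to\infty$ locally uniformly as $M\to\infty$. By uniqueness, $F_M$ is radial in each group of variables that share an exponent.

We also use a classical criterion for smoothness \cite[\S2.5.12]{Tr83}.

\smallskip
\noindent(D) \emph{If the differences of order $l$ of a bounded continuous function satisfy $|\Delta_h^lf|\le C|h|^\kappa$ with $\kappa<l$, then $f$ has interior $C^j$ bounds for all integers $j<\kappa$.}

\smallskip
Except in Lemma \ref{lem.harnack}, the constants in Sections \ref{sec.prelim}--\ref{sec.flat} are uniform when the exponents range over a compact subset of $(1,\infty)^N$.

\subsection{Local estimates}

\begin{lemma}\label{lem.kato}
If $u$ and $v$ are solutions, then $z=(u-v)_+$ satisfies $z_t\le\sum_i(c_iz)_{ii}$ in distributions, where $c_iz=(u^{m_i}-v^{m_i})_+$ and $0\le c_i\le d_i(u)$.
\end{lemma}

\begin{proof}
Let $\mathcal Pu=u_t-\sum_i(u^{m_i})_{ii}$, $\bar u=\max(u,\sigma)$ and $\bar v=\max(v,\sigma)$, with $\sigma>0$. These truncations are locally Lipschitz. Since $u$ and $v$ are classical where positive, $\mathcal P\bar u$ and $\mathcal P\bar v$ are nonpositive measures. Multiply $\mathcal P\bar u-\mathcal P\bar v\le-\mathcal P\bar v$ by $\min\{1,(\bar u-\bar v)_+/\eta\}$ times a nonnegative test function. The term in which the first factor is differentiated is bounded below by $-C\mathbf 1_{\{0<\bar u-\bar v<\eta\}}$. Letting $\eta\to0$ gives
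\[
\partial_t(\bar u-\bar v)_+-\sum_i\partial_{ii}(\bar u^{m_i}-\bar v^{m_i})_+\le-\mathcal P\bar v .
\]
The right-hand side tends to zero in distributions as $\sigma\to0$.
\end{proof}

In particular, the comparison principle holds in $\R^N$ when the smaller solution has compact support. The next lemma is a quantitative form of the continuity proved in \cite{H11}. Its proof follows the alternative of DiBenedetto and Friedman \cite{DF85}.

\begin{lemma}\label{lem.holder}
Bounded solutions are locally H\"older continuous. The estimate depends only on the bound and on the distance to the parabolic boundary.
\end{lemma}

\begin{proof}
Let $Q_r=B_r\times(-r^2,0]$ and $u\le1$ in $Q_1$. We claim that for a small $\delta>0$, either $u\ge1/4$ in $Q_{1/2}$ or $u\le1-\delta$ in $Q_\delta$.

For $1/4<l\le1/2$ put $f=(l-\max(u,1/4))_+$. We may test the equation with $f\chi^2$, where $\chi$ is a cutoff, because $f$ is constant near $\{u=0\}$. Moving all derivatives in the lower order terms onto $\chi^2$, we get
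\[
\sup_t\int f^2\chi^2+\iint|\nabla f|^2\chi^2\le C\|\chi^2\|_{C^2}\,\big|\{u<l\}\cap\operatorname{supp}\chi\big| .
\]
De Giorgi's iteration gives the first alternative if $|\{u\le1/2\}\cap Q_1|$ is small enough. Otherwise we apply the weak Harnack inequality to $1-\max(u,1/2)$, which is a nonnegative supersolution of a uniformly parabolic equation in divergence form. This gives the second alternative.

In the second case $\cS_{1-\delta,\delta^2}u\le1$ in $Q_1$, and we repeat. If $u(0,0)=s>0$, the first case occurs within $C(1+|\log s|)$ steps. Interior estimates then give $|\nabla u|+|u_t|\le Cs^{-C}$ at $(0,0)$. Thus a fixed power of $u$ is locally Lipschitz.
\end{proof}

\begin{lemma}[finite propagation]\label{lem.fp}
There is $C_0$ with the following property. If $u\le s$ in $(x_0+\cB(s,C_0\theta))\times[t_0,t_0+\theta]$ and $u(\cdot,t_0)=0$ in that box, then $u(x_0,t)=0$ for $t_0\le t\le t_0+\theta$.
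\end{lemma}

\begin{proof}
By scaling let $x_0=0$, $s=1$ and $\theta=1/C_0$, and extend $u$ by zero to $t<t_0$. Let $r_k=1/2+2^{-k-2}$, let $r_k'$ be the midpoint of $r_{k+1}$ and $r_k$, and put $M_k=\sup_t\int_{B_{r_k}}u$. By Lemma \ref{lem.holder}, $u\le C^{k+1}M_k^\gamma$ in $B_{r_k'}$ for some $\gamma>0$. Testing the equation with a spatial cutoff gives $M_{k+1}\le\theta\,C^{k+1}M_k^{1+\gamma n_1}$. Hence $M_k\to0$ if $\theta$ is small.
\end{proof}

The following Harnack inequality is obtained by comparison with an SSF solution, as Ciani, Mosconi and Vespri \cite{CMV23} did for the anisotropic $p$-Laplacian.

\begin{lemma}\label{lem.harnack}
Assume (H2). There is $\Lambda>1$ such that, if $u$ is a solution in $\R^N\times[t_1-\theta,t_1+\theta]$ and $u(y,t_1)\ge\Lambda s$, then $u(\cdot,t_1+\theta)\ge s$ in $y+\cB(s,\theta)$.
\end{lemma}

\begin{proof}
Let $s=\theta=1$ and $(y,t_1)=(0,0)$. Choose $\delta>0$ with $\kappa=1-\frac12\sum_i(n_N-n_i+\delta)>0$, and put $\theta_S=S^{-n_N-\delta}$. To a point $(y',t')$ where $u=S\ge\Lambda$ attach the cylinder $(y'+\cB(S,\theta_S))\times(t'-\theta_S,t']$, of diameter at most $CS^{-\delta/2}+\theta_S$. Start at $(0,0)$, and whenever $u>2S$ at some point of the attached cylinder, move to that point. For large $\Lambda$ the total displacement is less than $1/2$. So the process stops, at a point $(y',t')$ with $u\le2S$ in its cylinder.

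By Lemma \ref{lem.holder}, $u(\cdot,t')\ge S/2$ in $y'+\cB(S,c\theta_S)$. In the variables of $\cS_{S,\theta_S}$, this function therefore lies above a profile $F_\mu$ of fixed small mass $\mu$. Comparison gives
\[
u(x,1)\ge U_M(x-y',1-t'+\theta_S),\qquad M=\mu S^\kappa .
\]
For large $\Lambda$ the right-hand side exceeds $1$ in $\cB(1,1)$.
\end{proof}

\subsection{The arrival time}

\begin{lemma}\label{lem.hodo}
Let $T(x,s)$ be smooth with $T_s>0$ for $s>0$, and continuous up to $s=0$. Define $u$ by $u(x,T(x,s))=s$, and $u=0$ for $t\le T(x,0)$. Define $\rho$ by the first equation in
\begin{equation}\label{system}
\rho\,T_s=\sum_id_i(s)T_i^2,\qquad \rho_s=1+\sum_id_i(s)T_{ii}.
\end{equation}
Then $u$ is a solution if and only if the second equation holds and $\rho(\cdot,s)\to0$ in distributions as $s\to0$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a test function, $\hat\varphi(x,s)=\varphi(x,T(x,s))$ and $\bar u=\max(u,\sigma)$. For each $s>0$, integration by parts in $x$ gives
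\[
\int\!\!\int_{T(x,s)}^\infty\Big(\varphi_t+\sum_id_i\varphi_{ii}\Big)dt\,dx=-\int\Big[\hat\varphi\Big(1+\sum_id_iT_{ii}\Big)+\rho\,\hat\varphi_s\Big]dx .
\]
Integrating over $s>\sigma$ we obtain
\[
\iint\Big(\bar u\varphi_t+\sum_i\bar u^{m_i}\varphi_{ii}\Big)=\iint_{s>\sigma}\hat\varphi\Big(\rho_s-1-\sum_id_iT_{ii}\Big)+\int(\hat\varphi\rho)(x,\sigma)\,dx ,
\]
and we let $\sigma\to0$.
\end{proof}

The waves \eqref{wave} correspond to $T=p\cdot x+\sum_ip_i^2P_i(s)$ and $\rho=s$. Note that $\cS_{s,\theta}W_p=W_{\tilde p}$ with $\tilde p_i=p_i(s^{n_i}/\theta)^{1/2}$.

\section{An $L^1$ estimate for the displacement of fronts}\label{sec.L1}

A family $(V^\ell)_{|\ell|\le1}$ of $K$-admissible solutions in $\cC_R$ is called \emph{regular} if there are $c,\gamma\in(0,1)$ such that:

\smallskip
\noindent(R1) $V^{\ell'}-V^\ell\ge c\,(\ell'-\ell)(V^\ell)^{1/\gamma}$ whenever $\ell<\ell'$.

\smallskip
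\noindent(R2) For each $\ell$ there is a function $T^\ell$ on $B_R$ with $|T^\ell(x)-T^\ell(y)|\le c^{-1}|x-y|^\gamma$, such that $V^\ell=0$ for $t\le T^\ell(x)$ and $V^\ell\ge c\,(t-T^\ell(x))^{1/\gamma}$ for $t>T^\ell(x)$.

\smallskip
These conditions only ask for bounds by some power, so they are insensitive to the jumps in the order of vanishing. The conclusion is nevertheless linear in $\delta$.

\begin{theorem}\label{thm.L1}
Let $(V^\ell)$ be a regular family in $\cC_R$ and let $0<r<R$. There is $C$, depending on $r,R,K,c,\gamma$, such that for every $K$-admissible solution $u$ and every $0<\delta\le1$,
\begin{align*}
C\iint_{\cC_R}(u-V^0)_+\le\delta\quad&\Longrightarrow\quad u\le V^\delta\ \text{ in }\cC_r,\\
C\iint_{\cC_R}(V^0-u)_+\le\delta\quad&\Longrightarrow\quad u\ge V^{-\delta}\ \text{ in }\cC_r .
\end{align*}
\end{theorem}

A related estimate for nearly planar solutions of the isotropic equation is derived in \cite{KKV18} from Gaussian kernel bounds.

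\begin{proof}
We prove the first implication. After decreasing $R$ slightly, $u$ and the $V^\ell$ are uniformly H\"older continuous in $\cC_R$. Put $r_k=r+(R-r)2^{-k}$, and let $r_{k+1}<r_k''<r_k'<r_k$ be equally spaced. Set
\[
\ell_k=\delta(1-2^{-k}),\quad z_k=(u-V^{\ell_k})_+,\quad I_k=\frac1\delta\iint_{\cC_{r_k}}z_k,\quad \sigma_k=\sigma_0b^{-k}.
\]
We shall choose $L$ large, then $b\ge4$ large, then $\sigma_0$ small, so that $I_k\le\sigma_k^L$ implies $I_{k+1}\le\sigma_{k+1}^L$. The claim then follows with $C=\sigma_0^{-L}$. Assume $I_k\le\sigma_k^L$ and write $\sigma=\sigma_k$.

(1) \emph{We have $u<\sigma$ on $\{z_{k+1}>0\}\cap\cC_{r_k'}$.} Suppose that $X$ lies in this set and $s=u(X)\ge\sigma$. Take $\theta=\sigma^{C_1}$, where $C_1$ is so large that the cylinder $X+\cB(s,\theta)\times(-\theta,0]$ lies in $\cC_{r_k}$ and both $u$ and $V^{\ell_k}$ oscillate in it by less than $\sigma/8$. The average of $z_k$ over this cylinder is at most $\delta\sigma^{L-C_2}$, with $C_2$ independent of $L$ and $b$. For large $L$ this is less than $\sigma/8$, so both solutions take values in $[s/2,2s]$ there.

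After the scaling $\cS_{s,\theta}$, their difference solves a uniformly parabolic linear equation whose coefficients have universal interior $C^2$ bounds. The local maximum principle gives $z_k(X)\le C\delta\sigma^{L-C_2}$. On the other hand, (R1) gives
\[
z_k(X)\ge(V^{\ell_{k+1}}-V^{\ell_k})(X)\ge c\,\delta\,2^{-k-1}(\sigma/2)^{1/\gamma}.
\]
This is a contradiction if $L\ge C_2+1/\gamma+1$ and $\sigma_0$ is small.

(2) \emph{The support of $z_{k+1}$ is thin.} Let $T=T^{\ell_{k+1}}$. By (1), $u\le\sigma$ in $\cC_{r_k'}\cap\{t\le T(x)\}$. We apply Lemma \ref{lem.fp} from the time $-K$, with boxes of diameter $C\sigma^{n_1/2}$. It shows that $u=0$ in $\cC_{r_k''}\cap\{t\le T(x)-C\sigma^{\gamma n_1/2}\}$. Moreover, where $z_{k+1}>0$ we have $V^{\ell_{k+1}}<\sigma$, hence $t\le T(x)+C\sigma^\gamma$.

Let $\tilde T$ be the mollification of $T$ at scale $\sigma^{n_1/4}$, and let $\gamma'=\gamma\min(1,n_1/4)$. For a suitable $C$, the function $\psi=\tilde T(x)-t+C\sigma^{\gamma'}$ satisfies
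\[
0<\psi\le2C\sigma^{\gamma'},\qquad|\nabla\psi|\le C\sigma^{-n_1/4},\qquad|D^2\psi|\le C\sigma^{-n_1/2}
\]
on the support of $z_{k+1}$ in $\cC_{r_k''}$. We fix $b$ with $b^{\gamma'}\ge4$. Then all these lengths are much smaller than $r_k-r_{k+1}$.

(3) \emph{Decay of the mass.} Let $\chi$ be a cutoff that equals $1$ in $\cC_{r_{k+1}}$ and vanishes outside $\cC_{r_k''}$. The coefficients in Lemma \ref{lem.kato} satisfy $c_i\le C\sigma^{n_1}$ on the support of $z_{k+1}\chi$. Testing with $\psi\chi$ gives
\[
0\le\iint z_{k+1}\Big(\partial_t+\sum_ic_i\partial_{ii}\Big)(\psi\chi)\le-\iint z_{k+1}\chi+C4^k\sigma^{\gamma'}\iint_{\cC_{r_k}}z_{k+1}.
\]
Thus $I_{k+1}\le C\sigma_0^{\gamma'}I_k\le b^{-L}I_k$ if $\sigma_0$ is small. This closes the induction.

For the second implication take $z_k=(V^{-\ell_k}-u)_+$. Step (1) now shows that $0<V^{-\ell_{k+1}}<\sigma$ where $z_{k+1}>0$. Step (2) then follows from (R2) alone, and step (3) is unchanged.
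\end{proof}

\section{Flatness implies smoothness}\label{sec.flat}

This section is devoted to the main local result.

\begin{theorem}\label{thm.flat}
Assume (H1). For each $K$ there is $\ve_0>0$ with the following property. Let $u$ be a $K$-admissible solution in $\cC_5$, let $|p|=1$, and suppose that
\[
\ve:=\iint_{\cC_5}|u-W_p|\le\ve_0 .
\]
Then there is $T\in C^\infty(B_1)$ such that $\{u>0\}=\{t>T(x)\}$ in $B_1\times(-\infty,4)$. It satisfies $|\nabla T-p|\le1/2$ and $\|T-p\cdot x\|_{C^j(B_1)}\le C_j\,\ve^{1/2}$ for every $j$. Moreover, uniformly in $B_1$,
\begin{equation}\label{law}
\lim_{t\downarrow T(x)}\ \frac{\sum_iT_i(x)^2\,P_i(u(x,t))}{t-T(x)}=1 .
\end{equation}
The constants $\ve_0$ and $C_j$ do not depend on $p$.
\end{theorem}

Formula \eqref{law} is the anisotropic form of Darcy's law at the front. The proof is an improvement of flatness by compactness, in the manner of Savin \cite{S07} and De Silva \cite{DS11}. We carry it out to arbitrary order by comparing $u$ with exact solutions.

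\subsection{Exact solutions with a polynomial free boundary}

Write $\|\pi\|$ for the sum of the absolute values of the coefficients of a polynomial $\pi$. Fix $S$ with $\int_0^S\min_id_i(s)\,ds/s\ge60$.

\begin{lemma}\label{lem.exact}
For each $D$ there is $\eta_D>0$ such that the following holds. Let $\pi$ have degree at most $D$, with $\|\pi-p\cdot x\|\le\eta_D$ for some $|p|=1$. Then \eqref{system} has a solution $T^\pi$ in $B_5\times(0,S]$ with $T^\pi(x,0)=\pi(x)$, $\rho(x,0)=0$ and
\begin{equation}\label{Ts}
\tfrac13\min_id_i(s)\le sT^\pi_s\le4\max_id_i(s).
\end{equation}
It is a convergent power series in $x,s^{n_1},\dots,s^{n_N}$, and it depends analytically on $\pi$, with uniform bounds.
\end{lemma}

\begin{proof}
We use a majorant argument of Cauchy--Kovalevskaya type. Put $\xi_i=s^{n_i}$, so that $s\partial_s$ acts as $\mathcal E=\sum_in_i\xi_i\partial_{\xi_i}$. In terms of $\rho=s(1+f)$ and $g=(g^1,\dots,g^N)=\nabla T$, it suffices to solve
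\begin{equation}\label{fixed}
f=\sum_im_i(\mathcal E+1)^{-1}(\xi_i\,\partial_ig^i),\qquad g=\nabla\pi+\sum_im_i\,\mathcal E^{-1}\Big(\xi_i\nabla\frac{(g^i)^2}{1+f}\Big),
\end{equation}
and then to put $T^\pi=\pi+\sum_im_i\mathcal E^{-1}\big(\xi_i(g^i)^2/(1+f)\big)$. For a series $f=\sum f_{\beta\mu}x^\beta\xi^\mu$ define
\[
\|f\|_*=\sum|f_{\beta\mu}|\,L^{|\beta|}Y^{|\mu|}\binom{|\beta|+|\mu|}{|\mu|}^{-1},\qquad Y=4\max_iS^{n_i},\quad L\ge12 .
\]
This is a Banach algebra norm, because $\binom{b+c}{c}\binom{b'+c'}{c'}\le\binom{b+b'+c+c'}{c+c'}$. It dominates the supremum over $|x_i|\le L/2$, $|\xi_i|\le Y/2$.

The operators $\mathcal E^{-1}\xi_i\partial_j$ and $(\mathcal E+1)^{-1}\xi_i\partial_j$ send a monomial of degrees $(b,c)$ in $(x,\xi)$ to one of degrees $(b-1,c+1)$. They multiply its coefficient by at most $b/(n_1(c+1))$ and its weight by $Y(c+1)/(Lb)$. So their norms are at most $Y/(n_1L)$.

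Take $L$ large and then $\eta_D$ small. Then \eqref{fixed} defines a contraction on the set $\|f\|_*\le1/2$, $\|g^i-p_i\|_*\le1/(4N)$. Its fixed point depends analytically on $\pi$, and it satisfies \eqref{Ts} because $sT_s=\sum_id_i(g^i)^2/(1+f)$.
\end{proof}

By Lemma \ref{lem.hodo}, $T^\pi$ defines a solution $W^\pi$ in $B_5\times(-\infty,10)$ with free boundary $t=\pi(x)$. By \eqref{Ts}, the translates $W^\pi(x,t+\ell)$ form a regular family in $\cC_5$ with universal constants. The coefficients of the series are determined recursively by \eqref{fixed}. Hence $W^{p\cdot x}=W_p$, and the construction commutes with time translations and with the scalings \eqref{scaling}.

\subsection{The linearized equation}

Let $W=W_p$ with $|p|=1$, and put $q(s)=\sum_id_i(s)p_i^2$. In $\{W>0\}$ we use the coordinates $x$ and $s=W$. Then $W_t=s/q$ and $W_t\,dx\,dt=dx\,ds$. Fix $s_0\in(0,1)$ so that the sets $G_r=B_r\times(0,rs_0)$ with $r\le1/2$ correspond to subsets of $\cC_{3/4}$, for every $p$.

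\begin{lemma}\label{lem.linear}
Let $w$ be smooth in $\cC_1\cap\{W>0\}$, with $|w|\le1$. Suppose that $z=W_tw$, extended by zero, satisfies
\begin{equation}\label{linear}
z_t=\sum_i(d_i(W)z)_{ii}\qquad\text{in distributions in }\cC_1 .
\end{equation}
Then all the $x$-derivatives of $w(x,s)$ are bounded in $G_{1/4}$ and continuous up to $s=0$. If the Taylor polynomial of degree $D$ of $w(\cdot,0)$ at the origin vanishes, then $|w|\le C_D(|x|+s^{n_1/2})^{D+1}$ in $G_{1/4}$. The bounds are independent of $p$.
\end{lemma}

\begin{proof}
(1) The equation is invariant under translations of $x$ at fixed $s$. After mollifying, we may therefore assume that the $x$-derivatives of $w$ are bounded, provided our estimates do not use these bounds. Integration in time gives
\[
z=\sum_i\partial_{ii}\int_{-\infty}^td_i(W)z\,dt'=\sum_i\partial_{ii}\int_0^{W}d_i(\sigma)w(x,\sigma)\,d\sigma .
\]
In the coordinates $(x,s)$, the derivative $\partial_i$ at fixed $t$ becomes $\partial_i-(sp_i/q)\partial_s$. The identity then reads
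\begin{equation}\label{flux}
\mathcal Gw+\int_0^s\sum_id_iw_{ii}\,d\sigma=0,\qquad \mathcal Gw:=\frac sq\Big(sw_s-2\sum_id_ip_iw_i\Big).
\end{equation}
Let $f=\Phi(w)$ with $\Phi$ smooth and convex. Then $\mathcal Gf=\Phi'(w)\mathcal Gw\to0$ as $s\to0$, and
\[
\partial_s\mathcal Gf+\sum_id_if_{ii}=\Phi''(w)\sum_id_i(w_i-sp_iw_s/q)^2\ge0 .
\]
Hence $\mathcal Gf+\int_0^s\sum_id_if_{ii}\,d\sigma\ge0$. By approximation, this holds in distributions for $f=(w-\ell)_+$. Suppose that such an $f$ vanishes for $s\ge\sigma$ on the support of a cutoff $\chi(x)$. Multiply the inequality by $q\chi/s$, integrate by parts, and use $\int sf_s\,ds=-\int f\,ds$. We obtain
\begin{equation}\label{thin}
\iint f\chi\le C\sigma^{n_1}\|\chi\|_{C^2}\iint_{\operatorname{supp}\chi\times(0,\sigma)}f .
\end{equation}

(2) We claim that
\begin{equation}\label{linL1}
\sup_{G_r}|w|\le C(r,R)\,\|w\|_{L^1(G_R)},\qquad r<R\le1/2 .
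\end{equation}
We repeat the iteration of Theorem \ref{thm.L1} with $f_k=(w-1+2^{-k})_+$ and $I_k=\iint_{G_{r_k}}f_k$. The function $W_tf_k$ is a subsolution of \eqref{linear} in $\{W>0\}$, and $W_t$ lies between two powers of $s$. So the local maximum principle gives $f_k\le C\sigma_k^{-C}I_k$ in $G_{r_k'}\cap\{s\ge\sigma_k\}$. If $I_k\le\sigma_k^L$ with $L$ large, then $f_{k+1}$ vanishes there, and \eqref{thin} gives $I_{k+1}\le C4^k\sigma_k^{n_1}I_k\le\sigma_{k+1}^L$. Thus $w\le1$ in $G_r$ when $I_0$ is small, and \eqref{linL1} follows by linearity.

(3) Interior estimates give $|\nabla w|\le C\sigma^{-C}\sup|w|$ for $s\ge\sigma$. The $L^1$ norm of the difference $\Delta_hw$ in $x$ is therefore at most $C(\sigma+|h|\sigma^{-C})\sup|w|$. We optimize in $\sigma$ and apply \eqref{linL1} to the solution $\Delta_hw$. This gives $\sup_{G_r}|\Delta_hw|\le C|h|^\gamma\sup_{G_R}|w|$ with a fixed $\gamma\in(0,1)$. Repeating, $|\Delta_h^lw|\le C_l|h|^{l\gamma}$ in $G_{1/3}$ for every $l$. Criterion (D) now bounds all the $x$-derivatives.

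(4) By \eqref{flux}, for every multi-index $\beta$ in $x$,
\[
|\partial_s\partial^\beta w(x,s)|\le Cs^{n_1-1}\sup_{\sigma\le s}\big(|\nabla\partial^\beta w|+|D^2\partial^\beta w|\big)(x,\sigma).
\]
This gives continuity up to $s=0$. If the Taylor polynomial vanishes, it also gives $|\partial^\beta w|\le C(|x|+s^{n_1/2})^{D+1-|\beta|}$ for $|\beta|\le D+1$, by downward induction on $|\beta|$.
\end{proof}

\subsection{Improvement of flatness}

A polynomial is \emph{normalized} if $\pi(0)=0$ and $|\nabla\pi(0)|=1$. We then put $[\pi]=\|\pi-\nabla\pi(0)\cdot x\|$. A solution $u$ is \emph{$(\pi,\ve)$-flat} if
\[
W^\pi(x,t-\ve)\le u(x,t)\le W^\pi(x,t+\ve)\qquad\text{in }\cC_1 .
\]

\begin{proposition}\label{prop.improve}
Let $k\ge1$ and $n_1(D+1)\ge2(k+n_N+1)$. For every small $\lambda>0$ there is $\eta>0$ with the following property. Let $u$ be $(\pi,\ve)$-flat, where $\pi$ is normalized of degree at most $D$, $[\pi]\le\eta$ and $0<\ve\le\eta$. Then there are $|t_0|\le\ve$, $\theta\in[\lambda^{2n_N},\lambda^{n_1/2}]$ and a normalized $\tilde\pi$ of degree at most $D$ such that
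\[
[\tilde\pi]\le\tfrac12([\pi]+\ve)\qquad\text{and}\qquad\cS_{\lambda,\theta}\big[u(\cdot,t_0+\cdot)\big]\ \text{ is $(\tilde\pi,\lambda^k\ve)$-flat.}
\]
\end{proposition}

\begin{proof}
Fix $\lambda$, and suppose that the claim fails for a sequence $u^j,\pi^j,\ve_j$ with $[\pi^j]\to0$ and $\ve_j\to0$. We may assume that $\pi^j\to p\cdot x$. The exponents may also depend on $j$ and converge, with no change in the argument.

(1) Let $z^j=(u^j-W^{\pi^j})/\ve_j$. Flatness gives
\[
\int_{-\infty}^t|z^j(x,t')|\,dt'\le2W^{\pi^j}(x,t+\ve_j),
\]
so no mass of $z^j$ concentrates on $\{t\le p\cdot x\}$. On compact subsets of $\{t>p\cdot x\}$, the $z^j$ are bounded and solve linear equations with smoothly convergent coefficients. Hence a subsequence converges in $L^1(\cC_1)$ to a solution $W_tw$ of \eqref{linear}, with $|w|\le1$.

(2) Let $\omega$ be the Taylor polynomial of degree $D$ of $w(\cdot,0)$ at the origin. By Lemma \ref{lem.linear}, $\|\omega\|\le C_D$. Put $\hat\pi^j=\pi^j-\ve_j\omega$. The solution $W^{\hat\pi^j}$ is $(\pi^j,C_D\ve_j)$-flat, so step (1) applies to it as well. By Lemma \ref{lem.exact} the corresponding limit is $W_t\hat w$, where $\hat w=\frac d{d\tau}T^{p\cdot x+\tau\omega}|_{\tau=0}$ has trace $\omega$ at $s=0$. Lemma \ref{lem.linear} gives
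\begin{equation}\label{remainder}
|w-\hat w|\le C_D(|x|+s^{n_1/2})^{D+1}.
\end{equation}

(3) Take $t_0=\hat\pi^j(0)$ and $\theta=\sum_i\lambda^{n_i}(\partial_i\hat\pi^j(0))^2$. These numbers lie in the required ranges for large $j$. With $r_i=(\theta\lambda^{n_i})^{1/2}\le\lambda^{n_1/2}$, define
\[
\tilde\pi^j(x)=\theta^{-1}\big(\hat\pi^j(r_1x_1,\dots,r_Nx_N)-t_0\big).
\]
This polynomial is normalized. Its coefficients of degree at least two have been multiplied by at most $\lambda^{n_1}$, so the bound on $[\tilde\pi^j]$ holds for small $\lambda$.

Let $\tilde u^j$ be the rescaled solution. The new cylinder $\cC_2$ corresponds to a region where $|x_i|\le2r_i$ and $W\le C\lambda$. Since $\lim\theta\ge\lambda^{n_N}$, estimate \eqref{remainder} yields
\[
\limsup_{j\to\infty}\frac1{\ve_j}\iint_{\cC_2}|\tilde u^j-W^{\tilde\pi^j}|\le C_D\lambda^{-n_N+n_1(D+1)/2}\le C_D\lambda^{k+1}.
\]
For large $j$, $\tilde u^j$ lies between $W^{\tilde\pi^j}(x,t\pm1)$ in $\cC_2$, so it is admissible with a universal constant. By Theorem \ref{thm.L1} it is $(\tilde\pi^j,C_D'\lambda^{k+1}\ve_j)$-flat. This is a contradiction if $C_D'\lambda\le1$.
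\end{proof}

\subsection{Proof of Theorem \ref{thm.flat}}

(1) By Theorem \ref{thm.L1}, $u$ lies between $W_p(x,t\pm C\ve)$ in $\cC_4$. Let $x_0\in B_3$ and move the origin to $(x_0,p\cdot x_0)$. Then $u$ is $(p\cdot x,C\ve)$-flat, and we can iterate Proposition \ref{prop.improve} with $k=1$. We may assume that $\lambda^{n_1/2}\le1/2$ and $2\eta<\lambda^{2n_N}$.

After $j$ steps we have moved the origin to $(x_0,t_j)$ and applied $\cS_{\lambda^j,\theta_j}$. The resulting solution is $(\pi^j,\ve_j)$-flat, where $\ve_j\to0$ and $[\pi^j]\to0$ uniformly in $x_0$. Thus $u(x_0,t)=0$ for $t\le t_j-\theta_j\ve_j$, and $u(x_0,t)>0$ for $t_j+\theta_j\ve_j<t<t_j+\theta_j$. Consecutive intervals of positivity overlap. So $T(x_0)=\lim t_j$ has the property that, for $t<4$, $u(x_0,t)>0$ exactly when $t>T(x_0)$.

(2) Fix $k$ and let $x_0\in B_2$. After a number of steps depending only on $k$, the smallness required by Proposition \ref{prop.improve} for this $k$ is reached. We continue with that version of the proposition and its $\lambda$ and $D$. Each further step shrinks spatial lengths by a factor no smaller than $\lambda^{2n_N}$ and multiplies the error by at most $\lambda^k$. Hence on every small ball $B_\varrho(x_0)$, the function $T$ differs from a polynomial of degree at most $D$ by at most $C_k\varrho^{k/(2n_N)}$.

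It follows that $|\Delta_h^{D+1}T|\le C_k|h|^{k/(2n_N)}$. Also, $T$ is continuous by (1). Since $k$ is arbitrary, (D) bounds all the derivatives of $T$ in $B_{3/2}$. Interpolation with $|T-p\cdot x|\le C\ve$ gives the stated estimates.

(3) Let $x_0\in B_1$, and let $T^j$ be the function $T$ in the variables of step $j$ of part (1). In $B_{1/2}$ we have $|T^j-\pi^j|\le\ve_j$ and, by (2), $|D^2T^j|\le C\lambda^{jn_1}$. Hence $T^j(0)\to0$ and $\nabla T^j(0)-\nabla\pi^j(0)\to0$. The quotient in \eqref{law} is invariant under scaling and equals $1$ for planar waves. So at $x_0$ it tends to $1$ uniformly for $\theta_{j+1}/2\le t-T(x_0)\le\theta_j/2$, as $j\to\infty$. This proves \eqref{law}. \qed

\section{The free boundary of the fundamental solution}\label{sec.ssf}

We now assume (H1) and (H2). We write $U=U_M$, $F=F_M$ and $\Gamma=\partial\{F>0\}$.

\begin{theorem}\label{thm.ssf}
(i) $\Gamma=\{R_M(e)e:e\in\Sph\}$ for a positive function $R_M\in C^1(\Sph)$.

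(ii) $R_M\in C^\infty(\Sph\setminus\Sigma)$, with $\Sigma$ as in \eqref{Sigma}. In particular, $\Gamma$ is a $C^\infty$ hypersurface if the exponents take at most two values.

(iii) If $y\in\Gamma$, $y/|y|\notin\Sigma$, and $\nu$ is the outer unit normal at $y$, then
\[
\lim_{\tau\downarrow0}\frac1\tau\sum_i\nu_i^2\,P_i\big(F(y-\tau\nu)\big)=\sum_ia_iy_i\nu_i>0 .
\]
\end{theorem}

Fix $y^0\in\Gamma$ and put $X^0=(y^0,1)$. By symmetry we may assume that all $y_i^0\ge0$. Let $I=\{i:y_i^0>0\}$ and $k=\min I$. Constants in this section may depend on $y^0$. The monotonicity of $F$ gives
\begin{equation}\label{orthant}
\begin{aligned}
&F(y)=0&&\text{if }y_i\ge y_i^0\text{ for all }i\in I,\\
&F(y)>0&&\text{if }0\le y_i<y_i^0\text{ for }i\in I\text{ and }y_i=0\text{ for }i\notin I.
\end{aligned}
\end{equation}
In particular, each ray from the origin meets $\Gamma$ exactly once.

We apply Theorem \ref{thm.L1} to the family obtained by varying the mass. Let $U^\ell=\cS_{e^{-\ell},1}U$ and
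\[
Z=\partial_\ell U^\ell\big|_{\ell=0}=U+\sum_i\frac{n_i}2|x_iU_i| .
\]
Self-similarity gives
\begin{equation}\label{selfsim}
tU_t=-\alpha U+\sum_ia_i|x_iU_i|\le CZ .
\end{equation}
For small $\lambda>0$ define the blow-ups
\[
V^\ell=V_\lambda^\ell=\cS_{\lambda,\lambda^{n_k}}\big[U^{\ell\lambda^{n_k}}(X^0+\cdot)\big],\qquad V=V^0,\qquad\zeta=\partial_\ell V^\ell\big|_{\ell=0}.
\]
At corresponding points, $V_t/\zeta=U_t/Z$ and $V_i/\zeta=\lambda^{(n_i-n_k)/2}U_i/Z$. In $\{V>0\}$, the functions $\zeta$ and $V_i$ solve the linearized equation $z_t=\sum_i(d_i(V)z)_{ii}$.

\subsection{Uniform estimates for the blow-ups}

\begin{proposition}\label{prop.regular}
For each $R$, the family $(V_\lambda^\ell)$ is regular in $\cC_R$ for small $\lambda$, with constants independent of $\lambda$. If $z$ is a linear combination of $\zeta,V_1,\dots,V_N$ and $r<R$, then
\begin{equation}\label{generator}
z\le C\Big(\iint_{\cC_R}z_+\Big)\zeta\qquad\text{in }\cC_r\cap\{V>0\},
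\end{equation}
with $C$ independent of $\lambda$ and $z$. Moreover, in a neighbourhood of $X^0$,
\begin{equation}\label{transversal}
|\nabla U|\le CZ\qquad\text{and}\qquad -U_k\ge cZ\qquad\text{where }U>0 .
\end{equation}
\end{proposition}

\begin{proof}
(1) \emph{Vanishing at early times.} A point of $B_{R+1}$ corresponds to a point $y$ with $|y_i-y_i^0|\le(R+1)\lambda^{n_k}$ for $i\in I$. By \eqref{orthant} and $a_i>0$, there is $K=K(R)$ such that $V^\ell=0$ in $B_{R+1}$ for $t\le-K$.

(2) \emph{Property (R2).} We adapt an iteration of Caffarelli and Friedman \cite{CF80}. Let $x_0\in B_R$, $-K\le t_0\le R$ and $h_0=t_0+K+1$. Fix $s_0$ with $\cB(s_0,R+K+1)\subset B_1$, and $\kappa\le1/2$ with $C_0\kappa\Lambda^{n_N}\le1/8$. Put $s_j=8^{-j/n_1}s_0$ and $h_j=(1-\kappa)^jh_0$. We claim that
\[
V^\ell(x_0,t_0)<s_j\quad\Longrightarrow\quad V^\ell=0\ \text{ in }x_0+\cB(s_j,h_j)\ \text{ for }t\le t_0-h_j .
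\]
This holds for $j=0$. Suppose that it holds for $j$ and that $V^\ell(x_0,t_0)<s_{j+1}$. By Lemma \ref{lem.harnack}, $V^\ell<\Lambda s_j$ in $x_0+\cB(s_j,h_j/2)$ for $t_0-h_j\le t\le t_0-h_j/2$. By Lemma \ref{lem.fp}, $V^\ell$ vanishes in $x_0+\cB(s_j,h_j/8)$ until the time $t_0-h_{j+1}$. This box contains $x_0+\cB(s_{j+1},h_{j+1})$, which proves the claim.

Consequently there are $c,\gamma>0$ such that $V^\ell(x_0,t_0)<ch^{1/\gamma}$ implies $V^\ell=0$ for $|x-x_0|<ch^{1/\gamma}$ and $t\le t_0-h$, whenever $0<h\le h_0$. Let $T^\ell(x)=\min\{R,\inf\{t:V^\ell(x,t)>0\}\}$. Taking $t_0=T^\ell(x_0)$ gives the H\"older bound in (R2). Taking $h<t_0-T^\ell(x_0)$ gives the lower bound.

(3) \emph{A fixed scale.} For fixed $\lambda$ the $V^\ell$ are bounded, and (R1) holds because $Z\ge U$. So the family is regular, with constants depending on $\lambda$.

The function $U$ is continuous, piecewise monotone in each $x_i$ and smooth where positive, so it is of class $W^{1,1}$ in $x$. Hence $z=a\zeta+b\cdot\nabla V$ is the limit of $(V^{ah}(x+hb,t)-V(x,t))/h$ as $h\downarrow0$, both in $L^1$ and pointwise in $\{V>0\}$. Theorem \ref{thm.L1} gives \eqref{generator}, with a constant that depends only on those of the family.

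Taking $z=\pm V_i$ gives the first inequality in \eqref{transversal}. Next, $U_k<0$ wherever $U>0$ and $x_k>0$. Otherwise, by the strong maximum principle, $U$ would be constant along a segment that reaches the free boundary. By dominated convergence, $\iint(\kappa\zeta+V_k)_+=o(\kappa)$ as $\kappa\downarrow0$. Then \eqref{generator} gives $\kappa\zeta+V_k\le\kappa\zeta/2$ for small $\kappa$, which is the second inequality in \eqref{transversal}.

(4) \emph{A uniform upper bound.} By scaling, \eqref{selfsim} and \eqref{transversal} hold for $U^\ell$ near $X^0$ when $\ell$ is small. Therefore, on any given bounded set and for small $\lambda$,
\begin{equation}\label{chain}
\partial_tV^\ell\le C\,\partial_\ell V^\ell\le-C'\,\partial_kV^\ell\qquad\text{where }V^\ell>0,
\end{equation}
with $C,C'$ independent of the set. Since $V^0(0,0)=0$, integration along a line in $(x_k,t,\ell)$ gives $V^\ell(Le_k,R+1)=0$ for some $L=L(R)$. Lemma \ref{lem.harnack} then bounds $V^\ell$ in $\cC_R$ uniformly.

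(5) \emph{Uniform (R1).} Let $V^\ell(x,t)=s>0$ with $(x,t)\in\cC_R$, and choose $t_-\in(-K,t)$ with $V^\ell(x,t_-)=s/2$. For $t_-<\tau<t$, two applications of Lemma \ref{lem.harnack} give
\[
\frac s{2\Lambda}\le V^\ell(\cdot,\tau)\le2\Lambda s\qquad\text{in }x+\cB\big(s,\,c\min\{\tau-t_-,t-\tau\}\big).
\]
By Lemma \ref{lem.holder} there is $\theta\ge cs^C$ such that $V^\ell$ oscillates by less than $s/10$ in the cylinders $\cB(s,4\theta)\times(-4\theta,4\theta)$ centred at $(x,t_-)$ and at $(x,t)$. So there is $t'\in[t_-+\theta,t-\theta]$ with $\partial_tV^\ell(x,t')\ge cs$. By \eqref{chain}, $\partial_\ell V^\ell(x,t')\ge cs$.

We join $(x,t')$ to $(x,t)$ by a forward chain of cylinders of the shape $\cB(s,\vartheta)\times(-\vartheta,\vartheta)$. At time $\tau$ we take $\vartheta$ comparable to $\theta+\min\{\tau-t_-,t-\tau\}$. At most $C\log(C/\theta)$ cylinders are needed, and in each of them $V^\ell$ is comparable to $s$. After scaling, the classical Harnack inequality applies to $\partial_\ell V^\ell$ in each cylinder with a fixed constant. Hence $\partial_\ell V^\ell(x,t)\ge cs^{C}$, and integration in $\ell$ gives (R1). The constant in \eqref{generator} is now uniform as well.
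\end{proof}

\subsection{Continuity of the normal}

\begin{proposition}\label{prop.limit}
The quotient $\nabla U/Z$, defined in $\{U>0\}$, has a limit at $X^0$. The quotient $U_t/Z$ has a positive limit there.
\end{proposition}

\begin{proof}
(1) By \eqref{orthant}, $T^0(0)=0$. By \eqref{chain}, $T^0(-e_k)\le-4\tau$ for some $\tau>0$ independent of $\lambda$. Using (R2), fix a small $\varrho$ such that $T^0\ge-\tau$ in $B_{2\varrho}$ and $T^0\le-3\tau$ in $B_{2\varrho}(-e_k)$. Put $X^*=(-e_k,-2\tau)$. Then $V\ge c$ in $B_{2\varrho}(-e_k)\times[-2\tau,1]$, and $\zeta(X^*)\ge c$ by (R1).

Let $X\in\cC_\varrho$ with $V(X)\ge\sigma$. Its time coordinate exceeds $-\tau$, and $V\ge\sigma$ on the segment from $X$ to $X-(e_k,0)$. By Lemma \ref{lem.holder}, $X^*$ is joined to $X$ by a forward Harnack chain whose constants depend only on $\sigma$. Also $\zeta(X)\le C|V_k(X)|\le C(\sigma)$. So every solution $z\ge0$ of the linearized equation in $\cC_2\cap\{V>0\}$ with $z(X^*)\ge\zeta(X^*)/2$ satisfies
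\[
z\ge\kappa\zeta\qquad\text{in }\cC_\varrho\cap\{V\ge\sigma\},
\]
with $\kappa=\kappa(\sigma)\in(0,1)$. Integrating along lines in the direction $e_k$, we get
\[
\iint_{\cC_\varrho}(\kappa\zeta-z)_+\le C\kappa\iint_{\cC_\varrho\cap\{V<\sigma\}}|V_k|\le C\kappa\sigma .
\]
Suppose that $z$ is a combination of $\zeta$ and the $V_i$. Fix $\sigma$ small. Then \eqref{generator} gives $z\ge\kappa\zeta/2$ in the whole of $\cC_{\varrho/2}\cap\{V>0\}$.

(2) Let $A<B$ be the infimum and the supremum of $V_i/\zeta$ in $\cC_2\cap\{V>0\}$. They are finite by \eqref{transversal}. Step (1) applies to one of the functions $(V_i-A\zeta)/(B-A)$ and $(B\zeta-V_i)/(B-A)$. So the oscillation of $U_i/Z$ over the image of $\cC_{\varrho/2}$ is at most $1-\kappa/2$ times its oscillation over the image of $\cC_2$. The former set contains the image of $\cC_2$ at scale $b\lambda$, for a fixed small $b$. Iteration shows that $U_i/Z$ has a limit at $X^0$.

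(3) By the formula for $Z$, the quotient $U/Z$ also has a limit. This limit is zero, since otherwise $\nabla\log U$ would be bounded near $X^0$. Now \eqref{selfsim} and \eqref{transversal} show that $U_t/Z$ has a positive limit.
\end{proof}

\noindent{\sl Proof of Theorem \ref{thm.ssf} (i).} Since $y^0$ is arbitrary, $\nabla F/Z$ extends continuously to $\Gamma$. By \eqref{transversal}, near $y^0$ the sets $\{F=s\}$ with small $s>0$ are uniformly Lipschitz graphs in the direction $e_k$, and they converge to $\Gamma$. Their slopes $-F_i/F_k$ converge uniformly. Hence $\Gamma$ is $C^1$. Its outer normal at $y^0$ satisfies $y_i^0\nu_i\ge0$ for all $i$, and $y_k^0\nu_k>0$. So $\Gamma$ is transversal to the rays, and $R_M$ is $C^1$. \qed

\subsection{Classification of the blow-up limits}

\begin{proposition}\label{prop.liouville}
If $y^0/|y^0|\notin\Sigma$, then $V_\lambda^0\to W_p$ locally uniformly as $\lambda\to0$, for some $p\ne0$.
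\end{proposition}

\begin{proof}
(1) Let $\mathcal F$ be the set of subsequential limits. They exist by Proposition \ref{prop.regular} and Lemma \ref{lem.holder}, and they are solutions in $\R^{N+1}$. The set $\mathcal F$ is invariant under $\cS_{S,S^{n_k}}$ for every $S>0$.

By Proposition \ref{prop.limit}, $V_t$ is comparable to $\zeta$ for small $\lambda$. Also $\iint_{\cC_R}|V_j|\le C$, because $V$ is bounded and changes monotonicity in $x_j$ at most once. Hence (R1) and \eqref{generator} give, uniformly for $u\in\mathcal F$,
\begin{equation}\label{limitbounds}
u_t\ge c_Ru^{C_R},\qquad|\nabla u|\le C_Ru_t\qquad\text{in }\cC_R\cap\{u>0\}.
\end{equation}
By (R2), $u(0,1)\ge c$, and by invariance $u(0,t)\ge ct^{1/n_k}$. By Lemma \ref{lem.harnack}, $u\to\infty$ as $t\to\infty$, locally uniformly in $x$ and uniformly in $\mathcal F$. So each $u\in\mathcal F$ has an arrival time $T(x,s)$ as in Lemma \ref{lem.hodo}, defined for all $s\ge0$, with $T(0,0)=0$.

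Let $J=\{j:m_j<m_k\}$. Put $p_i=-\lim_{X^0}U_i/U_t$ if $m_i=m_k$, and $p_i=0$ otherwise. Then $p_k>0$. For $i\notin J$, the quotient $V_i/V_t=\lambda^{(n_i-n_k)/2}U_i/U_t$ tends to $-p_i$. Therefore
\[
T(x,s)=p\cdot x+h(x_J,s),\qquad x_J=(x_j)_{j\in J}.
\]
It suffices to prove that $h$ does not depend on $x_J$. Indeed, Lemma \ref{lem.hodo} then gives $\rho=s$ and $u=W_p$.

(2) Suppose that $J\ne\emptyset$, and write $x$ for $x_J$ from now on. Since $y^0/|y^0|\notin\Sigma$, all the exponents with index in $J$ equal $m_1$. As $y_J^0=0$, the function $h$ is radial and nondecreasing in $|x|$. Define
\[
\Psi(x,s)=\int_0^sd_1(\sigma)h(x,\sigma)\,d\sigma .
\]
Lemma \ref{lem.hodo} gives
\begin{equation}\label{Psi}
\rho=s+\Delta\Psi,\qquad\rho\,h_s=d_1|\nabla h|^2+|p|^2d_k .
\end{equation}
The first identity holds in distributions. Since $\rho$ and $\Psi_s$ are smooth for $s>0$, so is $\Psi$. Differentiating the second identity, we see that $\phi=\partial_1\Psi$ solves
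\[
\mathcal M\phi:=h_s\Delta\phi-2\nabla h\cdot\nabla\phi_s+\rho\,(\phi_s/d_1)_s=0 .
\]
The operator $\mathcal M$ is elliptic for $s>0$, because $\rho h_s/d_1>|\nabla h|^2$ by \eqref{Psi}. The monotonicity of $h$ provides a supersolution:
\[
\mathcal M(x_1s^{m_1})=-2d_1\,\partial_1h\le0\qquad\text{for }x_1>0 .
\]

(3) We compare $\phi$ with $Cx_1s^{m_1}$ in the domain $\{|x|<1,\ x_1>0,\ 0<s<1\}$. There $|\nabla h|\le C$ by \eqref{limitbounds}. So $\phi\to0$ uniformly as $s\to0$, and by radial symmetry $\phi\le Cx_1s^{m_1}$ on $|x|=1$. On $x_1=0$ we have $\phi=0$.

On $s=1$, the function $\rho=\sum_id_iu_i^2/u_t$ is bounded, by \eqref{limitbounds} and interior estimates. Thus $\Psi(\cdot,1)$ is radial with bounded Laplacian, which gives $\phi\le Cx_1$. By the maximum principle, $\phi\le Cx_1s^{m_1}$ in the whole domain, with the same $C$ for all $u\in\mathcal F$.

We apply this to $\cS_{S,S^{n_k}}u$, for which $h$ is replaced by $S^{-n_k}h(S^{(n_1+n_k)/2}x,Ss)$. For fixed $(x,s)$ with $x_1>0$ and for large $S$, the result is
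\[
0\le\phi(x,s)\le CS^{-n_1}x_1s^{m_1}.
\]
Letting $S\to\infty$ gives $\phi=0$. Hence $h$ does not depend on $x$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{thm.ssf} (ii) and (iii).} The solutions $\cS_{1,|p|^2}V_\lambda^0$ are uniformly admissible and converge to $W_{p/|p|}$. So Theorem \ref{thm.flat} applies to them for small $\lambda$. Near $X^0$ we get $\{U>0\}=\{t>T(x)\}$, with $T$ smooth and $\nabla T\ne0$. Locally $\Gamma=\{T=1\}$, which proves (ii).

By self-similarity $T(t^ay)=tT(y)$, so $\nabla T=\nu/\sum_ia_iy_i\nu_i$ on $\Gamma$. Apply \eqref{law} at $x=y-\tau\nu$ and $t=1$, where $1-T(x)\sim\tau|\nabla T(y)|$. Replacing $\nabla T(x)$ by $\nabla T(y)$ changes the square root of the numerator by $O(\tau)$, which is $o(\sqrt\tau)$. This gives (iii). \qed

\section{Regularity of the free boundary for large times}\label{sec.eventual}

We now transfer the preceding result to general solutions.

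\begin{theorem}\label{thm.eventual}
Assume (H1) and (H2). Let $u$ be the solution with bounded, compactly supported initial data $u_0\ge0$ of mass $M>0$, and let $v(y,t)=t^\alpha u(t^ay,t)$. Let $G\subset\Sph$ be open, with closure disjoint from $\Sigma$. Then there are a time $t_G$ and a $C^\infty$ function $R(e,t)$ on $G\times(t_G,\infty)$ such that, for $r\ge0$,
\[
v(re,t)>0\iff r<R(e,t),
\]
and
\[
\lim_{t\to\infty}\|R(\cdot,t)-R_M\|_{C^j(G)}=0\qquad\text{for every }j.
\]
The law \eqref{law} holds for $u$ on this part of its free boundary. If the exponents take at most two values, we may take $G=\Sph$, so the whole free boundary is $C^\infty$ for large times.
\end{theorem}

\begin{theorem}\label{thm.open}
Among the exponents satisfying (H1) and (H2) there is an open set, containing all those with at most two distinct values, for which Theorems \ref{thm.ssf} and \ref{thm.eventual} hold with $\Sigma$ replaced by the empty set.
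\end{theorem}

Both proofs use the stability of flatness. A \emph{flat chart} for $U$ is a translation followed by a scaling \eqref{scaling}, after which the hypotheses of Theorem \ref{thm.flat} hold strictly for some $K$ and $p$. By this we mean that the solution is less than $K$ in $\overline{\cC_5}$, that its support at time $-K$ does not meet $\overline{B_5}$, and that $\ve<\ve_0$. Propositions \ref{prop.regular} and \ref{prop.liouville} give a flat chart centred at $(y,1)$ for every $y\in\Gamma$ with $y/|y|\notin\Sigma$.

\begin{lemma}\label{lem.stable}
Let $u^j$ be solutions in $\R^N\times(0,\infty)$, with exponents converging to those of $U$, such that $u^j\to U$ locally uniformly. Suppose that for $t\le1$ the support of $u^j(\cdot,t)$ lies in $\{|x|\le C(t+\tau_j)^c\}$, where $c>0$ and $\tau_j\to0$.

If a compact set $E$ does not meet the support of $U(\cdot,t_1)$, then $u^j=0$ in $E\times(0,t_1]$ for large $j$. Consequently, the free boundaries of $u^j(\cdot,1)$ converge to $\Gamma$ on bounded sets. Every flat chart for $U$ is a flat chart for $u^j$ when $j$ is large, and the corresponding functions $T$ converge in $C^\infty$.
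\end{lemma}

\begin{proof}
Let $E'$ be a compact neighbourhood of $E$ with the same property. It does not contain the origin. So there is $t_2>0$ with $u^j=0$ in $E'\times(0,t_2]$ for large $j$. The support of $U$ increases with time, so $u^j\to0$ uniformly in $E'\times[t_2,t_1]$. Lemma \ref{lem.fp} gives the first claim. Together with locally uniform convergence, this gives the convergence of the free boundaries and the persistence of flat charts. The bounds of Theorem \ref{thm.flat} upgrade the convergence of the functions $T$ to $C^\infty$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{thm.eventual}.} Let $u^L(x,t)=L^\alpha u(L^ax,Lt)$, so that $u^L(\cdot,1)=v(\cdot,L)$. By Theorem \ref{thm.FVV}, $u^L\to U_M$ locally uniformly as $L\to\infty$. By comparison, $u^L(x,t)\le U_{M'}(x,t+1/L)$ for some large $M'$. So Lemma \ref{lem.stable} applies.

Cover the part of $\Gamma$ over $\overline G$ by finitely many flat charts. In each of them the free boundary of $u^L$ is a smooth graph $t=T^L(x)$, and $T^L\to T$ in $C^\infty$. Since $y\cdot\nabla T>0$ on $\Gamma$, the implicit function theorem gives $R(e,t)$ and its convergence. The law \eqref{law} is part of Theorem \ref{thm.flat}. \qed

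\medskip
\noindent{\sl Proof of Theorem \ref{thm.open}.} Consider a sequence of exponents converging to a vector that satisfies (H1), (H2) and has at most two values. The conclusions do not depend on the mass, so we normalize the corresponding SSF solutions $U^j$ by $F^j(0)=1$.

Let $b_i$ be the half-width of the support of $F^j$ in the direction $e_i$. Lemma \ref{lem.fp} on the time interval $[1,2]$ gives $2^{a_i}b_i\le b_i+\sqrt{C_0}$, so the supports are uniformly bounded. By Lemma \ref{lem.holder}, a subsequence converges locally uniformly to a compactly supported self-similar solution $U$ with $F(0)=1$. By Lemma \ref{lem.kato} and Theorem \ref{thm.FVV}, $U$ is an SSF solution of the limit equation.

For the limit exponents $\Sigma$ is empty, so finitely many flat charts cover the free boundary of $F$. By Lemma \ref{lem.stable}, they are flat charts covering the whole free boundary of $F^j$ for large $j$. Such a cover therefore exists for all exponents in a neighbourhood of the limit. This is all that the proofs of Theorems \ref{thm.ssf} (ii), (iii) and \ref{thm.eventual} require. \qed

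\section{Comments and open problems}\label{sec.comments}

$\bullet$ {\bf The isotropic case.} For equal exponents, Theorems \ref{thm.flat} and \ref{thm.eventual} give another proof of the smoothness of the free boundary established in \cite{KKV18}. There the flatness of the fundamental solution is evident from Barenblatt's formula. For unequal exponents no formula is known, and Section \ref{sec.ssf} takes its place. The smoothness of the pressure, also proved in \cite{KKV18}, has no direct counterpart. Indeed, by Theorem \ref{thm.ssf} (iii) the profile vanishes at $y$ like the distance to the power $1/(m_k-1)$, where $k$ is the first index with $y_k\ne0$.

\medskip
$\bullet$ {\bf The exceptional directions.} Suppose that there are at least three distinct exponents and that Theorem \ref{thm.open} does not apply. In the directions of $\Sigma$ we have then proved only that $\Gamma$ is $C^1$, and we have no regularity result for general solutions. For $N=3$ this concerns just the two directions $\pm e_3$. The restriction enters only in step (2) of Proposition \ref{prop.liouville}. When two different exponents occur in $J$, the function $\rho$ involves two different primitives of $h$, and \eqref{Psi} is no longer a scalar equation. A proof that $h$ is independent of $x_J$ in that case would remove $\Sigma$ from all the statements.

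\medskip
$\bullet$ {\bf Further questions.} We do not know whether the support of $F_M$ is convex, or whether its boundary is analytic. The regularity of the fronts in the mixed regime of \cite{FVV26} is also open.

\end{document}
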